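\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Zeros of soliton tau-functions]{Zeros of the soliton tau-functions\\ of the relativistic Toda chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeros of the $M$-soliton tau-function of the relativistic Toda chain are
studied on the lattice formed by the site number and the number of B\"acklund
transformations. Pakuliak and Sergeev found amplitudes which produce $M$
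consecutive zeros. It is proved that, for generic spectral data and also under
explicit arithmetic conditions, no complex amplitudes give more than $M$ zeros
along the chain or more than $M^2$ zeros on the lattice. Both bounds are attained,
and every set of at most $M$ sites is the zero set of some tau-function. For generic
data the tau-functions with $M$ prescribed zeros are counted, and that of Pakuliak and
Sergeev is shown to be the only one, up to shifts, with $M^2$ zeros. The bounds
extend to theta-functions of generic hyperelliptic curves.
\end{abstract}
\maketitle

\section*{Introduction}

This paper develops the last result of \cite{PS} on the classical relativistic Toda
chain (RTCh). The solitons of this model, found in \cite{OKMS}, are written through
a tau-function $\tau(m,\nu)$, where $m$ is the site and $\nu$ is the number of
B\"acklund transformations. The $M$-soliton tau-function depends on the coupling
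constant $\ka$, on $M$ spectral parameters and on $M$ amplitudes. The dynamical
variables are ratios of its values, so its zeros govern the singularities of the
solution. Proposition~5 of \cite{PS} says that, when all amplitudes are equal to $1$,
\begin{equation}\label{old}
\tau(m,0)=0\;,\qquad m=-M+1,\ldots,0\;.
\end{equation}
In the quantum chain at a root of unity this degeneration leads to the separation of
variables \cite{PS2}.

Our goal is to replace the single example \eqref{old} by statements about all complex
amplitudes. The main results are the following.
\begin{itemize}
\item Under explicit conditions on the spectral data, $\tau(m,0)$ has at most $M$ zeros
and $\tau(m,\nu)$ has at most $M^2$ zeros. The conditions hold for generic data. They
also hold, for example, for $\ka=1/2$ and \emph{all} rational spectral parameters.
\item Under the same conditions, the zero sets of $\tau(m,0)$ are exactly the subsets of
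$\ZZ$ with at most $M$ elements.
\item For generic data, a set of $M$ sites which consists of runs of lengths
$s_1,\ldots,s_r$ is the zero set for exactly $M!/\prod(s_a-1)!$ amplitude vectors. The
amplitudes of \cite{PS} are, up to lattice shifts, the only ones which give $M^2$ zeros.
\end{itemize}

Related questions have been treated in several settings. The sequence $\tau(m,0)$ is a
sum of $2^M$ geometric progressions, and the general estimates for the zeros of such
sums \cite{AV}, where they apply, are doubly exponential in $M$. For the Hankel
determinants attached to a hyperelliptic curve, which are tau-functions of the ordinary
Toda chain, Zannier \cite{Z} proved that the pattern of zeros is eventually periodic.
Singular rational curves were examined further in \cite{BV}. The closest sharp result
is due to Pflueger \cite{Pf}. His theorem implies that, on a very general curve of genus
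$g$ with two marked points $p,p'$, at most $g$ of the twists $L(np-np')$ of a bundle of
degree $g-1$ have a section, and it enumerates the extremal bundles by reduced words.
It does not cover the spectral curves of the RTCh, which are hyperelliptic and carry
four marked points. Its analogues for covers of the line \cite{Pf2,Ag} concern two
points of total ramification, whereas our marked points are unramified.

Three of the ideas used below are borrowed. The grouping of zeros into squares is the
analogue of the block structure of the Pad\'e table \cite{Gr}; see also \cite{UWGR} for
the discrete KdV equation. The comparison of vanishing orders at one degenerate point
follows Eisenbud and Harris \cite{EH}. The passage from $M$ to $M^2$ by means of two
labels is Seidenberg's proof of the Erd\H{o}s--Szekeres theorem \cite{Se}.

The material is arranged in four sections. Section~\ref{blocks} describes the shape of
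the zero set for arbitrary spectral data. The upper bounds are proved in
Section~\ref{number}. Section~\ref{prescribed} deals with tau-functions which have
prescribed zeros, and Section~\ref{smooth} with smooth spectral curves. The Appendix
collects the facts about absolute values which we need and contains the construction
used for the exact count.

\section{Blocks of zeros}\label{blocks}

Let $\ka\in\CC$, $\ka\ne0,-1$, and fix $\eta$ with $\eta^{-2}=1+\ka$. The spectral
parameters of \cite{PS} lie on the curve $(1-\Delta)(1-\Delta^*)=1+\ka$, which we
uniformize by
$$
\Delta=1-\eta^{-1}q\;,\qquad \Delta^*=1-\eta^{-1}q^{-1}\;.
$$
Let $q_1,\ldots,q_M\in\CC^*$ correspond to the $M$ solitons. We always assume that the $2M$
numbers $q_j^{\pm1}$ are distinct and differ from $\eta^{\pm1}$. Put
\begin{equation}\label{tau}
\tau(m,\nu)=\det\left(q_j^{1-i}-f_j\,\rho_{m,\nu}(q_j)\,q_j^{i-1}\right)_{i,j=1}^M\;,
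\qquad f_j\in\CC^*\;,
\end{equation}
where
$$
\rho_{m,\nu}(q)=q^{m-\nu}B(q)^{m+\nu}\;,\qquad B(q)=\frac{q-\eta}{1-\eta q}\;.
$$
We have $\Delta/\Delta^*=qB$ and $\Delta^*(1-\Delta)/(\Delta(1-\Delta^*))=q/B$. Hence
\eqref{tau} is, up to a constant factor, the normalized tau-function of Section~3 of
\cite{PS}. The time factor $e^{(\Delta_j^*-\Delta_j)x_1}$ is included in $f_j$, so
the upper bounds below hold at every complex time.

Let $\Zs\subset\ZZ^2$ be the set of zeros of \eqref{tau}. A \emph{row} is a line
$\nu={\rm const}$ and a \emph{column} is a line $m={\rm const}$. There are two symmetries.
The change $(q_j,f_j)\to(1/q_j,1/f_j)$ preserves $\Zs$. The change $\eta\to1/\eta$
inverts $B$ and transforms $\Zs$ by
\begin{equation}\label{dual}
(m,\nu)\to(-\nu,-m)\;.
\end{equation}

The determinant \eqref{tau} vanishes if and only if the linear system
\begin{equation}\label{sys}
P(1/q_j)=f_j\,\rho_{m,\nu}(q_j)\,P(q_j)\;,\qquad j=1,\ldots,M\;,
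\end{equation}
has a non-zero polynomial solution of degree at most $M-1$. Denote by $Q_s(m,\nu)$ the
lattice square $[m-s+1,m]\times[\nu,\nu+s-1]$, and measure distances in the maximum norm.

\begin{prop}\label{p-blocks}
The set $\Zs$ is a union of squares, called blocks, of side at most $M$ and at mutual
distance at least $2$. The square $Q_s(m,\nu)$ lies in $\Zs$ if and only if \eqref{sys} has
a non-zero solution of degree at most $M-s$. In particular, a block of side $M$ occurs
if and only if $f_j=\rho_{m,\nu}(q_j)^{-1}$ for some $(m,\nu)$ and all $j$.
\end{prop}

\begin{proof}
Let $\MM$ be the space of rational functions $\varphi(q)$ which are regular outside
$\eta,1/\eta,0,\infty$ and satisfy $\varphi(1/q_j)=f_j\varphi(q_j)$ for all $j$. It is a module
over $\CC[z,z^{-1}]$, where
\begin{equation}\label{z}
z=(q-\eta)(1-\eta q)/q
\end{equation}
generates the field of functions invariant under $q\to1/q$. The function
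$G=(q-\eta)^m(1-\eta q)^{-\nu}$ satisfies $G(q)/G(1/q)=\rho_{m,\nu}(q)$. Therefore a
polynomial $P$ solves \eqref{sys} if and only if $GP\in\MM$.

For $0\neq\varphi\in\MM$ let $e_1,e_2,e_3,e_4$ be its orders at $\eta,1/\eta,0,\infty$, and put
$$
Q(\varphi)=[1-M-e_2-e_4,\;e_1+e_3]\times[-e_2-e_3,\;M-1+e_1+e_4]\;.
$$
This is a square, possibly empty, of side $M+\sum e_i\le M$. The function $z^n\varphi/G$ is
a polynomial of degree at most $M-s$ if and only if
$$
\max(m-e_1,\,-\nu-e_2)\le n\le\min(e_3,\;e_4+m-\nu+M-s)\;.
$$
Such an $n$ exists exactly when $Q_s(m,\nu)\subset Q(\varphi)$. The case $s=1$ shows that
$\Zs=\bigcup Q(\varphi)$.

For two non-zero functions $\varphi,\varphi'\in\MM$ consider
$W=\varphi(q)\varphi'(1/q)-\varphi(1/q)\varphi'(q)$. It vanishes at the $2M+2$ points
$q_j^{\pm1}$, $\pm1$. Its orders at $\eta^{\pm1}$ are at least $\min(e_1+e_2',e_2+e_1')$,
and those at $0,\infty$ are at least $\min(e_3+e_4',e_4+e_3')$. If $W\ne0$, the sum of these
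two minima is therefore at most $-M-1$. After exchanging $\varphi$ and $\varphi'$ if
necessary, we get
$$
e_1+e_3+e_2'+e_4'\le-M-1\quad\text{or}\quad e_1+e_4+e_2'+e_3'\le-M-1\;.
$$
Each of these inequalities says that $Q(\varphi)$ and $Q(\varphi')$ are at distance at least $2$.

Suppose now that the two squares are non-empty and at distance at most $1$. Then $W=0$, so
$\varphi'/\varphi=R'(z)/R(z)$ with coprime polynomials $R,R'$. Choose polynomials $U,U'$ with
$UR+U'R'=1$ and put $\psi=U\varphi+U'\varphi'\in\MM$. Then $\varphi=R\psi$ and
$\varphi'=R'\psi$. Multiplication by a non-zero polynomial in $z$ adds $(n_-,n_-,-n_+,-n_+)$ to the
orders, with $n_-\le n_+$. Hence $Q(\psi)$ contains both squares.

Thus the maximal squares $Q(\varphi)$ are at mutual distance at least $2$, and every square
contained in $\Zs$ lies in one of them. This proves the first two statements. The last one
is the case $s=M$, in which $P$ is constant.
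\end{proof}

For $f_j=1$ we obtain the block $Q_M(0,0)$. Its lowest row is \eqref{old}.

It will be convenient to let $f$ range over $(\PP^1)^M$. If $f_j=0$ or $\infty$, the $j$-th
equation of \eqref{sys} reads $P(1/q_j)=0$ or $P(q_j)=0$. Dividing $P$ by the
corresponding linear factor, we get the system for the other $M-1$ solitons, with amplitudes
multiplied by non-zero constants independent of $(m,\nu)$. All hypotheses on the spectral
data used below pass to subsets of solitons. So the bounds on the numbers of zeros, rows and
columns remain true for these amplitudes, with $M-1$ in place of $M$.

\section{The number of zeros}\label{number}

\subsection{The index of a zero}
For a non-zero polynomial $P$ of degree at most $M-1$ over any field we put
$$
P^*(q)=q^{M-1}P(1/q)\;,\qquad \ind P=\ord P-\ord P^*\;,
$$
where $\ord$ is the order at $q=0$. Since $\ord P+\ord P^*\le M-1$, we have
$|\ind P|\le M-1$.

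Let $P$ and $P'$ solve \eqref{sys} at two zeros $(m,\nu)$ and $(m+\delta m,\nu+\delta\nu)$.
Eliminating the amplitudes, we find that
\begin{equation}\label{pair}
H=\Gamma\,P^*P'-P\,P'^*\;,\qquad \Gamma=q^{\delta m-\delta\nu}B^{\delta m+\delta\nu}\;,
\end{equation}
vanishes at $q_1,\ldots,q_M$. The next statement describes what happens when all these points
merge at the origin.

\begin{prop}\label{p-index}
Let $P,P'$ be non-zero polynomials of degree at most $M-1$ over a field $K$, and let
$\Gamma\in q^2K[[q]]$. If $\Gamma P^*P'-PP'^*$ is divisible by $q^M$, then
$\ind P-\ind P'\ge2$.
\end{prop}

\begin{proof}
Put $\alpha=\ord(PP'^*)$ and $\beta=\ord(P^*P')$. Then $\ind P-\ind P'=\alpha-\beta$ and
$\alpha+\beta\le2M-2$. If $\alpha\ge M$, this gives $\alpha-\beta\ge2$. If $\alpha<M$, the
lowest terms of the two products must cancel, so $\alpha-\beta=\ord\Gamma\ge2$.
\end{proof}

The points $q_j$ need only be close to the origin in some absolute value. Below $\|\cdot\|$
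denotes a non-archimedean absolute value on $\CC$. We write $\OO=\{\|x\|\le1\}$ and
$\mm=\{\|x\|<1\}$, and a bar means reduction modulo $\mm$.

\begin{prop}\label{p-label}
Suppose that $\|q_j\|\ne1$ for all $j$. Then, for any amplitudes, there is a map
$N:\Zs\to\{0,\ldots,M-1\}$ which takes different values at any two distinct zeros such that
\begin{itemize}
\item[(i)] $|\delta m|\ge|\delta\nu|$, in the case $\|1+\ka\|>1$;
\item[(ii)] $|\delta m|\le|\delta\nu|$, in the case $\|1+\ka\|<1$;
\item[(iii)] $|\delta m-\delta\nu|\ge2$, in the case $\|1+\ka\|=1$.
\end{itemize}
\end{prop}

\begin{proof}
By the first symmetry we may assume that all $q_j\in\mm$. By \eqref{dual}, case (ii) follows
from case (i). For each zero choose a solution $P$ of \eqref{sys} of degree at most $M-1$,
scaled so that $P\in\OO[q]$ and $\bar P\ne0$. Put
$$
N=\left\lfloor(\ind\bar P+M-1)/2\right\rfloor\;.
$$

In case (i) we have $\eta\in\mm$. Order the two zeros so that $\delta m>0$. Both exponents in
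$\Gamma$ are then non-negative, and $\bar\Gamma=q^{2\delta m}$. In case (iii), $\eta$ is a unit
and $B$ is invertible in $\OO[[q]]$. Order the zeros so that $\delta m-\delta\nu\ge2$. In both
cases $\bar\Gamma$ is divisible by $q^2$, and $\Gamma$ is a ratio of polynomials from $\OO[q]$
whose denominator $D$ has a unit constant term.

The polynomial $DH\in\OO[q]$ vanishes at the distinct points $q_j$. It is therefore divisible
in $\OO[q]$ by the monic polynomial $\prod(q-q_j)$, which reduces to $q^M$.
Proposition~\ref{p-index} gives $\ind\bar P-\ind\bar P'\ge2$, so the two values of $N$ differ.
\end{proof}

We introduce two conditions on the spectral data:
\begin{itemize}
\item[$(H_+)$] for some absolute value, $\|1+\ka\|>1$ and $\|q_j\|\ne1$ for all $j$;
\item[$(H_-)$] for some absolute value, $\|1+\ka\|<1$ and $\|q_j\|\ne1$ for all $j$.
\end{itemize}

\begin{cor}\label{c-main}
Let the amplitudes be arbitrary. Under $(H_+)$ each row contains at most $M$ zeros. Under
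$(H_-)$ each column contains at most $M$ zeros. Under both conditions
$$
|\Zs|\le M^2\;.
$$
All three bounds are attained at $f_1=\cdots=f_M=1$.
\end{cor}

\begin{proof}
Let $N_\pm$ be the maps given by $(H_\pm)$. Then $N_+$ is injective on each row and $N_-$ on
each column. Any two distinct points satisfy $|\delta m|\ge|\delta\nu|$ or
$|\delta m|\le|\delta\nu|$, so the pair $(N_+,N_-)$ is injective on $\Zs$. The block $Q_M(0,0)$
gives equality.
\end{proof}

\begin{cor}\label{c-examples}
{\rm(a)} Let $\ka$ and all $\Delta_j$ be rational, and write $1+\ka$ in lowest terms. If some
prime enters the denominator to an odd power, then $(H_+)$ holds. If some prime enters the
numerator to an odd power, then $(H_-)$ holds.

{\rm(b)} Let $q_1,\ldots,q_M$ be algebraically independent over $\QQ(\ka)$. If $\ka$ is not an
algebraic integer, then $(H_+)$ holds. If $(1+\ka)^{-1}$ is not an algebraic integer, then
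$(H_-)$ holds.
\end{cor}

\begin{proof}
(a) The rational number $q_j^2=(1-\Delta_j)^2/(1+\ka)$ contains the prime in question to an odd
power, so its absolute value at this prime is not $1$.

(b) A number $x$ which is not an algebraic integer has $\|x\|>1$ for some absolute value on
$\QQ(x)$. Extend this absolute value so that $\|q_j\|=1/2$.
\end{proof}

For $\ka=1/2$ the primes $2$ and $3$ give both conditions, whatever the rational numbers
$\Delta_j$ are. The bound for rows also holds on an open set of complex data, with no
arithmetic condition.

\begin{prop}\label{p-open}
For each $M$ there is $\ep_M>0$ with the following property. If $|\eta|<\ep_M$ and
$|q_j|<\ep_M$ for all $j$, then each row contains at most $M$ zeros, for any amplitudes.
\end{prop}

\begin{proof}
Otherwise there is a sequence of data with $\eta,q_j\to0$, each having $M+1$ zeros
$m_0<\cdots<m_M$ in one row. Scale the corresponding polynomials $P_0,\ldots,P_M$ to have unit
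norm and pass to a subsequence on which they converge. For the pair $(P_a,P_{a+1})$ we have
$\Gamma=(qB)^{m_{a+1}-m_a}$, and $|B|<1$ when $|q|\le1/2$, $|\eta|\le1/4$. On a further
subsequence the exponent is either constant or tends to infinity. Then $\Gamma$ converges
uniformly in $|q|\le1/2$ to a positive power of $q^2$ or to $0$.

The function \eqref{pair} has $M$ distinct zeros which tend to the origin. By Hurwitz's theorem
its limit is divisible by $q^M$. Proposition~\ref{p-index} now gives
$\ind P_0-\ind P_M\ge2M$ for the limiting polynomials, which contradicts $|\ind P|\le M-1$.
\end{proof}

\subsection{Generic data}
We call the data \emph{generic} if $\ka,q_1,\ldots,q_M$ are algebraically independent over $\QQ$.
Such data satisfy $(H_\pm)$, and more can be said about them.

\begin{prop}\label{p-generic}
For generic data and any amplitudes, $\Zs$ meets at most $M$ columns and at most $M$ rows.
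The equality $|\Zs|=M^2$ holds if and only if $f_j=\rho_{m,\nu}(q_j)^{-1}$ for some $(m,\nu)$
and all $j$, that is, if and only if $\tau$ is a lattice shift of the tau-function with $f_j=1$.
\end{prop}

\begin{proof}
Suppose that there are zeros $(m_a,\nu_a)$ with $m_0<\cdots<m_M$. Write the equations $H(q_j)=0$
of \eqref{pair} for each pair of consecutive zeros, and regard them as equations for
$(P_0,\ldots,P_M)\in(\PP^{M-1})^{M+1}$. Their coefficients are regular functions, defined over $\QQ$,
on the set
$$
\Omega=\{(\eta,q_1,\ldots,q_M):\ q_j(q_j-\eta)(1-\eta q_j)\ne0\ \text{for all } j\}\;.
$$
By elimination theory, the points of $\Omega$ where a solution exists form a Zariski closed
subset defined over $\QQ$. This subset contains a point with algebraically independent
coordinates, so it is the whole of $\Omega$.

Take $\eta=0$ and $q_j=2^j$. Then $\Gamma=q^{2(m_{a+1}-m_a)}$, whatever the $\nu_a$ are. We reduce
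with respect to a $2$-adic absolute value, as in the proof of Proposition~\ref{p-label}, and get
$\ind\bar P_0-\ind\bar P_M\ge2M$. This is impossible. The statement on rows follows by \eqref{dual}.

Now let $|\Zs|=M^2$. Then $\Zs=A\times A'$ with $A=\{m_1<\cdots<m_M\}$ and
$A'=\{\nu_1>\cdots>\nu_M\}$. The blocks are the products of a maximal run of consecutive integers
in $A$ and such a run in $A'$. Since blocks are squares, all runs have the same length $s$.
Suppose that $s<M$. Then $m_{s+1}-m_s\ge2$ and $\nu_s-\nu_{s+1}\ge2$. At the $M+1$ zeros
$$
(m_1,\nu_1),\ \ldots,\ (m_M,\nu_M),\quad (m_{s+1},\nu_s)
$$
the values of $m-\nu$ differ pairwise by at least $2$. This contradicts
Proposition~\ref{p-label}(iii) for an absolute value which is trivial on $\QQ(\eta)$ and has
$\|q_j\|=1/2$. Hence $s=M$, and Proposition~\ref{p-blocks} gives the amplitudes. The converse
follows from the same Proposition and the bound $|\Zs|\le M^2$.
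\end{proof}

\section{Tau-functions with prescribed zeros}\label{prescribed}

For fixed $(m,\nu)$ the equation $\tau(m,\nu)=0$ defines a hypersurface of multidegree
$(1,\ldots,1)$ in the space $(\PP^1)^M$ of amplitudes. Such a hypersurface is ample, so it meets
every closed subvariety of positive dimension.

\begin{prop}\label{p-sets}
Assume $(H_+)$. A subset $S\subset\ZZ$ is the exact set of zeros of $m\mapsto\tau(m,0)$ for some
$f\in(\CC^*)^M$ if and only if $|S|\le M$.
\end{prop}

\begin{proof}
Necessity is contained in Corollary~\ref{c-main}. Let $|S|\le M$, and let $X_S\subset(\PP^1)^M$ be
the set where $\tau(m,0)=0$ for all $m\in S$. It is non-empty and has dimension at least $M-|S|$.
If its dimension were greater, we could impose $M+1-|S|$ further zeros in the same row, contrary to
Corollary~\ref{c-main}. So $\dim X_S=M-|S|$.

The same argument shows that each set $X_{S\cup\{m\}}$ with $m\notin S$, and the intersection of
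$X_S$ with each face $f_j=0$ or $f_j=\infty$, is empty or has smaller dimension. Countably many such
subvarieties cannot cover $X_S$.
\end{proof}

When $M$ zeros are prescribed, the amplitudes can be counted exactly.

\begin{prop}\label{p-count}
Let the data be generic. Consider squares $Q_{s_a}(m_a,\nu_a)$, $a=1,\ldots,r$, with arbitrary
$\nu_a$, such that
\begin{equation}\label{gap}
s_1+\cdots+s_r=M\;,\qquad m_{a+1}-m_a\ge s_{a+1}+1\;.
\end{equation}
The number of $f\in(\CC^*)^M$ for which $\tau$ vanishes on all these squares is
\begin{equation}\label{multi}
\frac{M!}{s_1!\cdots s_r!}\;.
\end{equation}
\end{prop}

The inequalities in \eqref{gap} mean that neighbouring squares are separated by at least one column.

\begin{proof}
By Proposition~\ref{p-blocks} we have to solve \eqref{sys} at each point $(m_a,\nu_a)$ with a
non-zero polynomial $P_a$ of degree at most $M-s_a$. These are $rM$ equations on the variety
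$(\PP^1)^M\times\prod_a\PP^{M-s_a}$, which has dimension $rM$.

We first show that there are finitely many solutions. If $P$ solves \eqref{sys} at $(m,\nu)$, then
$(q-\eta)^kP$ solves it at $(m-k,\nu)$. So every solution gives zeros in all $M$ columns of our
squares. If $f$ varied in a positive-dimensional family, we could impose a zero in one more column,
contrary to Proposition~\ref{p-generic}. Suppose that for some $f$ the polynomial $P_a$ is not unique
up to a factor. Then there is a solution of degree at most $M-s_a-1$, and hence a zero at
$(m_a-s_a,\nu_a)$. By \eqref{gap} this is again a new column.

Let $h_j$ and $\xi_a$ be the hyperplane classes of the factors. By the multihomogeneous B\'ezout
theorem, the number of solutions is at most the coefficient of $\prod_jh_j\prod_a\xi_a^{M-s_a}$ in
$\prod_{a,j}(h_j+\xi_a)$. This coefficient counts the maps $\pi:\{1,\ldots,M\}\to\{1,\ldots,r\}$ which
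take each value $a$ exactly $s_a$ times, so it equals \eqref{multi}. In the Appendix we construct a
solution with $f\in(\CC^*)^M$ for each such map, and show that different maps give different $f$.
\end{proof}

\begin{cor}\label{c-count}
Let the data be generic, and let $S\subset\ZZ$ be a set of $M$ elements whose maximal runs of
consecutive integers have lengths $s_1,\ldots,s_r$. Then $\tau(m,0)$ vanishes on $S$ for exactly
$$
\frac{M!}{(s_1-1)!\cdots(s_r-1)!}
$$
amplitude vectors.
\end{cor}

\begin{proof}
There can be no other zeros in the row $\nu=0$. Hence the $a$-th run is a full row of a block of side
$s_a$, and this block has $s_a$ possible vertical positions. Each choice of positions gives
\eqref{multi} vectors. The blocks are determined by $f$, so different choices give different vectors.
\end{proof}

For instance, the zeros \eqref{old} occur for exactly $M$ amplitude vectors, namely
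$f_j=(q_j/B(q_j))^{\nu}$ with $\nu=-M+1,\ldots,0$. A set of $M$ pairwise non-adjacent sites is
the zero set for exactly $M!$ vectors.

\section{Smooth spectral curves}\label{smooth}

In the finite-gap sector the determinant \eqref{tau} is replaced by a theta-function. Let $C$ be the
curve $y^2=F(z)$, where $F$ is monic of degree $2g+2$ and $F(0)\ne0$. Let $p_0,p_0'$ be its points over
$z=0$, and $p_\infty,p_\infty'$ its points over $z=\infty$. For a line bundle $L$ of degree $g-1$ put
$$
L_{m,\nu}=L\bigl(m(p_\infty-p_0)+\nu(p_0'-p_\infty)\bigr)\;,\qquad
\Zs(L)=\{(m,\nu):H^0(C,L_{m,\nu})\ne0\}\;.
$$
By Riemann's theorem, $\Zs(L)$ is the set of lattice zeros of the corresponding theta-function.

\begin{prop}\label{p-smooth}
Let the $2g+2$ coefficients of $F$ be algebraically independent over $\QQ$. For every $L$ the set
$\Zs(L)$ meets at most $g$ rows and at most $g$ columns. Hence $|\Zs(L)|\le g^2$, and this bound is
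attained.
\end{prop}

\begin{proof}
The pairs $(F,p_0)$, with $F(0)\ne0$ and $F$ not a square, form an irreducible variety $T$ defined
over $\QQ$. The curves of this family are integral, and the four marked points are smooth. For such a
family, the rank one torsion-free sheaves of Euler characteristic $0$ are parametrized by a scheme which is proper
over $T$ \cite{AK}. Fix a set $S\subset\ZZ^2$ of $g+1$ points lying in distinct columns, or in distinct
rows. By semicontinuity and properness, the curves which carry a sheaf $L$ with $S\subset\Zs(L)$ form a closed
subset $T_S\subset T$ defined over $\QQ$. It is enough to find one curve outside $T_S$.

Take generic data with $g$ solitons. With $z$ as in \eqref{z}, the function
$y=\eta(q^{-1}-q)\prod_j(z-z(q_j))$ realizes the line with $q_j$ glued to $1/q_j$ as a curve of the
family. Its marked points $p_0,p_0',p_\infty$ are $q=\eta,1/\eta,\infty$. A rank one torsion-free sheaf
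on this nodal curve is the direct image of a line bundle on a partial normalization, which has
$M\le g$ nodes. If the Euler characteristic is $0$, this bundle is obtained from
$\OO_{\PP^1}((M-1)\infty)$ by gluing with some constants $f_j\in\CC^*$. The sections of $L_{m,\nu}$ are
then the functions $GP$ from the proof of Proposition~\ref{p-blocks} with $\deg P\le M-1$. By
Proposition~\ref{p-generic}, the curve does not belong to $T_S$.

Finally, let $L=\OO_C((g-1)p_\infty)$ and $(m,\nu)\in Q_g(0,0)$. Put $n=\min(-m,\nu)$. Since
$p_0+p_0'\sim p_\infty+p_\infty'$, the bundle $L_{m,\nu}$ is given by the divisor
$$
(g-1+m-\nu+n)\,p_\infty+n\,p_\infty'+(-m-n)\,p_0+(\nu-n)\,p_0'\;,
$$
which is effective. Thus $\Zs(L)$ contains $g^2$ points.
\end{proof}

\section{Discussion}

Some condition on the spectral data is needed for the upper bounds. If all ratios
$\Delta_j/\Delta_j^*$ are roots of unity, as for the periodic chain of \cite{PS,PS2}, then $\tau$ is
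periodic in $m$ and every zero is repeated infinitely often. In that case Proposition~\ref{p-blocks}
still applies, but the bounds do not.

Several questions are not settled here. If $\ka$ is a fixed algebraic integer, then $(H_+)$ fails. For
$q_j$ algebraically independent over $\QQ(\ka)$, Proposition~\ref{p-label}(iii) still gives at most $M$
zeros of each parity in a row, hence at most $2M$ in all. We do not know whether the bound $M$ holds
for every such $\ka$. The proof of Proposition~\ref{p-open} gives no value for $\ep_M$. Finally, we have
classified the zero sets in one row, but not all arrangements of blocks in $\ZZ^2$.

\section*{Appendix: Non-archimedean technique}

We use three standard facts. A non-archimedean absolute value on a subfield of $\CC$ extends to $\CC$. In
such an extension one may prescribe arbitrary positive values on elements which are algebraically
independent over the subfield. Since $\CC$ is algebraically closed, the ring $\OO$ is henselian: for a
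square polynomial system over $\OO$, a solution modulo $\mm$ with non-zero Jacobian lifts to a solution
in $\OO$.

We now complete the proof of Proposition~\ref{p-count}. The data are generic, so we can choose
$v=-\log\|\cdot\|$ with
$$
v(q_j)=d_j\;,\qquad 0<d_1<\cdots<d_M<v(\eta)\;.
$$
Write $\rho_b=\rho_{m_b,\nu_b}$, so that $v(\rho_b(q_j))=2m_bd_j$. Put $\mu_{lk}=\min(d_l,d_k)$,
$t_l(0)=1/q_l$ and $t_l(1)=q_l$. For $l\ne k$ and $\ep,\ep'\in\{0,1\}$ we have
\begin{equation}\label{vdiff}
v\bigl(t_l(\ep)-t_k(\ep')\bigr)=-\max(d_l,d_k)+\ep(d_l-\mu_{lk})+\ep'(d_k-\mu_{lk})+2\ep\ep'\mu_{lk}\;.
\end{equation}

Fix a map $\pi$ which takes each value $b$ exactly $s_b$ times, and let $K_b=\{l:\pi(l)\ne b\}$. Define
$P_b(t)$ as the determinant with the columns $(t^i)$ and $(q_l^{-i}-f_l\rho_b(q_l)q_l^i)$, $l\in K_b$,
where $i=0,\ldots,M-s_b$. This polynomial has degree at most $M-s_b$. It satisfies the equations
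\eqref{sys} at $(m_b,\nu_b)$ for all $l\in K_b$, because the relevant determinant has two equal columns. It
remains to solve the $M$ equations
\begin{equation}\label{rest}
P_b(1/q_j)=f_j\,\rho_b(q_j)\,P_b(q_j)\;,\qquad b=\pi(j)\;,\quad j=1,\ldots,M\;.
\end{equation}

Let $V$ denote the Vandermonde determinant. Expansion of the columns gives
\begin{equation}\label{expand}
P_b(t)=\sum_{\ep\in\{0,1\}^{K_b}}V\bigl(t,(t_l(\ep_l))_{l\in K_b}\bigr)
\prod_{l\in K_b}\bigl(-f_l\rho_b(q_l)\bigr)^{\ep_l}\;.
\end{equation}
Let $\ep^b_l=0$ for $\pi(l)<b$ and $\ep^b_l=1$ for $\pi(l)>b$. If only the term $\ep^b$ is kept in
\eqref{expand}, the solution of \eqref{rest} is
$$
f_j^0=\frac1{\rho_b(q_j)}\prod_{l\in K_b}\frac{q_j^{-1}-t_l(\ep^b_l)}{q_j-t_l(\ep^b_l)}\;,\qquad b=\pi(j)\;.
$$
By \eqref{vdiff},
\begin{equation}\label{vf}
v(f_j^0)=-(2m_b+M-s_b)d_j+\sum_{\pi(l)<b}\mu_{jl}-\sum_{\pi(l)>b}\mu_{jl}\;.
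\end{equation}

Put $f_l=f_l^0y_l$. We show that the term $\ep^b$ does dominate. Fix $j$ with $\pi(j)=b$, and substitute
$t=q_j$ or $t=1/q_j$ in \eqref{expand}. Let $E(\ep)$ be the valuation of the coefficient of
$y^\ep=\prod y_l^{\ep_l}$. By \eqref{vdiff}, $E$ is a multilinear polynomial of degree at most two, with quadratic part
$2\sum_{l<k}\mu_{lk}\ep_l\ep_k$. Let $E_l$ be its increment when $\ep_l$ changes from $0$ to $1$ and the other
coordinates are those of $\ep^b$. Then
$$
E_l=v(f^0_l)+(2m_b+M-s_b)d_l+\sum_{k\in K_b\setminus\{l\}}(2\ep^b_k-1)\mu_{lk}\pm\mu_{lj}\;.
$$
Let $a=\pi(l)$, and substitute \eqref{vf}. This gives
$$
E_l=(2m_b-2m_a+s_a-s_b)d_l+\operatorname{sign}(a-b)\,\Sigma_l\pm\mu_{lj}\;,
$$
where $\Sigma_l$ is the sum of $\mu_{lk}$ over the $k\neq l$ with $\pi(k)\in\{a,b\}$, plus twice the sum
over the $k$ with $\pi(k)$ strictly between $a$ and $b$. Using $\mu_{lk}\le d_l$ and \eqref{gap}, we obtain
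$$
\begin{array}{ll}
E_l\ge2d_l\,(m_b-m_a-s_{a+1}-\cdots-s_b)\ge2d_l\;,& a<b\;,\\[2mm]
E_l\le-2d_l\,(m_a-m_b-s_{b+1}-\cdots-s_a)\le-2d_l\;,& a>b\;.
\end{array}
$$
Any other $\ep$ has the form $\ep^b+\zeta$ with $\zeta\ne0$, where $\zeta_l\in\{0,1\}$ for $\pi(l)<b$ and
$\zeta_l\in\{0,-1\}$ for $\pi(l)>b$. Therefore
$$
E(\ep)-E(\ep^b)=\sum_l\zeta_lE_l+2\sum_{l<k}\mu_{lk}\zeta_l\zeta_k
\ge\sum_l d_l\zeta_l^2+\sum_{l,k}\mu_{lk}\zeta_l\zeta_k>0\;.
$$
The last inequality holds because the double sum is equal to
$\int_0^\infty\bigl(\sum_{d_l>x}\zeta_l\bigr)^2dx\ge0$.

Divide the $j$-th equation of \eqref{rest} by the dominant coefficient of its left-hand side. It then has
coefficients in $\OO$ and reduces modulo $\mm$ to
$$
y^{\ep^b}(1-y_j)=0\;.
$$
The reduced system has the solution $y_1=\cdots=y_M=1$, with Jacobian $\pm1$. It lifts to a solution with
$y_j\in1+\mm$. For this solution $f_j\in\CC^*$, and $P_b\ne0$ because one term dominates in $P_b(q_j)$.

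It remains to recover $\pi$ from $f$. We have $v(f_j)=v(f_j^0)$, and \eqref{vf} can be rewritten as
$$
v(f_j)=-2\Bigl(m_b+\sum_{c>b}s_c\Bigr)d_j-\sum_{l<j,\ \pi(l)<b}(d_j-d_l)+\sum_{l<j,\ \pi(l)>b}(d_j-d_l)\;.
$$
For fixed $\pi(1),\ldots,\pi(j-1)$, the right-hand side is a strictly decreasing function of $b=\pi(j)$, by
\eqref{gap}. So $f$ determines $\pi(1),\pi(2),\ldots$ one after another, and different maps $\pi$ give different
amplitudes.

\end{document}
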